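\documentclass[11pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage[algo2e,ruled]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\parent}{\operatorname{par}}

\begin{document}
\title{Stable Matching with Salaries in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-sided markets in which each job can be filled at any of $K$ salaries and utilities need not be quasi-linear. The classical salary adjustment process finds a stable outcome, but it may take $\Omega(K)$ steps, which is exponential in the length of a salary. We give a deterministic algorithm that finds the worker-optimal stable outcome exactly, in time polynomial in the number of jobs and $\log K$. It applies to many-to-many markets with arbitrary choice functions that are substitutable and obey the law of aggregate demand. Our starting point comes from the study of manipulations of the Gale-Shapley algorithm: the outcome is certified by the accepted offers and the best rejected ones. As consequences, we compute minimum Walrasian prices for unit-demand buyers with general utilities in time polynomial in $\log(1/\varepsilon)$, and we solve envy-free rent division with piecewise-linear utilities exactly in polynomial time. Finally, we show that without the law of aggregate demand, $\Omega(K)$ queries are needed even for two workers and one firm.
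\end{abstract}

\section{Introduction}

The deferred acceptance algorithm of Gale and Shapley~\cite{GS} extends naturally to markets with money. Crawford and Knoer~\cite{CK} and Kelso and Crawford~\cite{KC} let the terms of an offer improve by one unit after each rejection. They showed that this \emph{salary adjustment process} ends in a stable outcome. Later work~\cite{Roth,Fleiner,HM} recast the process as deferred acceptance over a set of contracts, with one contract for each job and each salary.

This view explains why the process works, and also why it is slow. Its running time is polynomial in the number of contracts, and hence in the number $K$ of salary levels. A salary takes only $\log K$ bits to write down, so the process is pseudo-polynomial. Polynomial algorithms are known for special utility functions, most notably quasi-linear ones. To our knowledge, it has remained open whether one exists in general, even for one-to-one markets.

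\subsection{Motivations}

Utilities that are not quasi-linear arise whenever there are income effects, progressive taxes or borrowing costs. They are part of the original job matching model~\cite{KC} and of the auction model of Demange and Gale~\cite{DG}. In the latter, the minimum Walrasian prices take over the role of Vickrey payments~\cite{DG,MS}. They also arise in rent division. For piecewise-linear utilities, Arunachaleswaran, Barman and Rathi~\cite{ABR} gave an approximation scheme polynomial in $1/\varepsilon$ and placed the exact problem in $\mathrm{PPAD}\cap\mathrm{PLS}$, leaving its polynomial-time solvability open.

The usual tools do not apply to these markets. Stable outcomes no longer maximize total surplus, so the linear programs of the quasi-linear theory are unavailable. The worker-optimal outcome is an extreme fixed point of a monotone map, but finding such a point needs $\Omega(K)$ queries in general, even in one dimension~\cite{EPRY}. Refining a coarse solution also fails, because one missing contract can move a salary across its whole range (Section~\ref{sec:example}).

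\subsection{Results}

We show that the worker-optimal stable outcome can be computed exactly in time polynomial in the number of jobs and $\log K$ (Theorem~\ref{thm:main}). The algorithm is deterministic and uses only demand queries. It covers many-to-many markets with substitutable choice functions that obey the law of aggregate demand. By symmetry, it also computes the firm-optimal outcome.

The key idea comes from the work of Shen, Deng and Tang~\cite{SDT} on permutation manipulations. Using a variant of the suitor graph of Kobayashi and Matsui~\cite{KM}, they showed that a manipulating woman only needs to keep her two best proposers at the top of her list. The order of the other men does not affect the result. We read this as a statement about compression. If the outcome has $r$ contracts, then some $2r$ contracts determine it, however large $K$ is. We further show that whenever deferred acceptance on a coarse grid of salaries returns a wrong answer, one of these $2r$ contracts lies next to a point where the run stopped. Clarkson's reweighting method~\cite{Clarkson} then finds the correct outcome within $O(r\log K)$ coarse runs.

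We next turn to continuous prices (Theorem~\ref{thm:rent}). For utilities given by an oracle, with slopes bounded away from zero and infinity, we compute $\varepsilon$-envy-free rents and minimum Walrasian prices in time polynomial in $\log(1/\varepsilon)$. For piecewise-linear utilities we obtain exact envy-free rents in polynomial time, which settles the complexity of the problem studied in~\cite{ABR}.

Finally, the law of aggregate demand cannot be dropped. Without it, $\Omega(K)$ queries are needed in a market with three agents (Theorem~\ref{thm:lower}).

\subsection{Additional Related Works}

With quasi-linear utilities and gross substitutes, Walrasian equilibria can be computed in polynomial time~\cite{NS,PW}. Other work adds bounds on payments to the quasi-linear model~\cite{FT,AMPP}. Ali and Farooq~\cite{AF} treat one-to-one markets with integer payments and general increasing utilities by a salary adjustment algorithm.

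For unit-demand buyers with general utilities, Alaei, Jain and Malekian~\cite{AJM} give an inductive characterization of the extreme equilibria, whose direct evaluation takes exponential time. D\"utting, Henzinger and Weber give an algorithm that is exponential in the number of goods~\cite{DHW1}. They also present a mechanism for explicitly listed piecewise-linear utilities, with a time bound polynomial in the number of pieces~\cite{DHW2}. This is the closest earlier result to Theorem~\ref{thm:rent}, and we claim no novelty for minimum prices in that explicit case. It does not give our oracle bounds, since approximating a smooth utility within $\varepsilon$ generally takes $\varepsilon^{-\Omega(1)}$ pieces.

Two of our ingredients are known. The cycles of the suitor graph are rotations~\cite{IL}, which have been extended to choice functions, for example in~\cite{FZ}. We prove the version we need in Lemma~\ref{lem:suitor}. The reweighting analysis is Clarkson's~\cite{Clarkson}. It was abstracted to violator spaces in~\cite{GMRS} and combined with deterministic nets in~\cite{BG}. Our contribution is to show that deferred acceptance has the structure this method needs, and that the method can be run on exponentially many contracts without listing them.

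\section{Preliminaries}\label{sec:pre}

A market has a set $W$ of workers, a set $F$ of firms and a set $E$ of \emph{jobs}. Each job involves one worker and one firm, and each agent is involved in some job. A worker and a firm may share several jobs. A \emph{contract} is a job together with a salary in $\{1,\dots,K\}$, where $K\ge2$. Let $X=E\times\{1,\dots,K\}$ be the set of all contracts. We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$.

Each agent has a choice function $C$, which selects a subset $C(A)\subseteq A$ from any set $A$ of its own contracts. We make three assumptions.
\begin{enumerate}
\item[(S)] \emph{Substitutability.} If $x\in A'\subseteq A$ and $x\in C(A)$, then $x\in C(A')$.
\item[(L)] \emph{Law of aggregate demand.} If $A'\subseteq A$, then $|C(A')|\le|C(A)|$.
\item[(M)] \emph{Monotonicity.} Offered just two contracts for the same job, a worker rejects the lower salary and a firm rejects the higher one.
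\end{enumerate}
These hold for any agent who wants a single contract and has a strict preference order that is monotone in the salary. They also hold in the model of Kelso and Crawford without ties, because quasi-linear substitutable preferences obey (L)~\cite{HM}.

For $A\subseteq X$, let $C_W(A)$ be the union of the workers' choices from their contracts in $A$, and define $C_F(A)$ likewise. Both inherit (S) and (L). Any $C$ with these two properties satisfies
\begin{align}
C(A)\subseteq A'\subseteq A\ &\Longrightarrow\ C(A')=C(A),\label{eq:irc}\\
C(A+x)&=C(C(A)+x).\label{eq:pi}
\end{align}
For \eqref{eq:irc}, (S) gives $C(A)\subseteq C(A')$ and (L) forces equality. For \eqref{eq:pi}, (S) gives $C(A+x)\subseteq C(A)+x\subseteq A+x$, and \eqref{eq:irc} applies.

By (M) and (S), an agent rejects a contract whenever a better one for the same job is available. By \eqref{eq:irc}, it is therefore enough to evaluate choice functions on sets with at most one contract per job. We call one such evaluation for one agent a \emph{query}.

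The proofs for this section are in Appendix~\ref{app:pre}.

\subsection{Stability}

We will often restrict the market to a subset $G\subseteq X$ of the contracts.

\begin{definition}[Stable set]
A set $S\subseteq G$ is \emph{stable in $G$} if $C_W(S)=C_F(S)=S$ and no $x\in G\setminus S$ lies in both $C_W(S+x)$ and $C_F(S+x)$. It is \emph{worker-optimal in $G$} if, in addition, $C_W(S\cup S')=S$ for every $S'$ stable in $G$.
\end{definition}

If $C_W(S)=S$, define the set of contracts that workers \emph{desire} at $S$ by
\[
D(S)=\{x\in X: x\in C_W(S+x)\}.
\]
This set contains $S$ and does not depend on $G$.

\begin{lemma}\label{lem:basic}
Let $C_W(S)=S$.
\begin{enumerate}
\item[(a)] If $S\subseteq G$, then $S$ is stable in $G$ if and only if $C_F(D(S)\cap G)=S$.
\item[(b)] If a contract lies in $D(S)$, so does every contract with the same job and a higher salary.
\item[(c)] If $C_W(S\cup S')=S'$, then $D(S')\subseteq D(S)\setminus(S\setminus S')$.
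\end{enumerate}
\end{lemma}

\emph{Deferred acceptance on $G$} keeps a set $R$ of rejected contracts, initially empty, and the set of offers $O=C_W(G\setminus R)$. While $C_F(O)\neq O$, it adds one contract of $O\setminus C_F(O)$ to $R$ and recomputes $O$. At the end it returns $O$. The next lemma is standard~\cite{Roth,Fleiner,HM}.

\begin{lemma}\label{lem:da}
Deferred acceptance on $G$ returns the unique worker-optimal stable set in $G$, denoted by $\mu(G)$. It uses $O(|G|+|E|)$ queries.
\end{lemma}

\subsection{Suitor Graph}

Let $S$ be stable in $G$, let $A=D(S)\cap G$, and let $b\in S$. The set $C_F(A-b)$ contains $S-b$ by (S), and has at most $|S|$ elements by (L). It is therefore either $S-b$, or $S-b+z_b$ for a single contract $z_b\in A\setminus S$. In the second case we call $z_b$ the \emph{suitor} of $b$. Similarly, $C_W(S+z_b)$ contains $z_b$ and has at least $|S|$ elements, so it omits at most one contract of $S$.

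\begin{definition}[Suitor graph]
The \emph{suitor graph} of $S$ in $G$ has vertex set $S\cup\{s\}$, where $s$ is a virtual vertex, and one arc $\parent(b)\to b$ for each $b\in S$. If $z_b$ exists and $C_W(S+z_b)$ omits a contract $b'\in S$, then $\parent(b)=b'$. Otherwise $\parent(b)=s$. Loops are allowed and count as cycles.
\end{definition}

In a marriage market, the suitor of a woman's marriage is the best rejected proposal she receives, as in~\cite{SDT}. Each vertex of $S$ has one parent, so the graph is acyclic exactly when every vertex is reachable from $s$.

\begin{lemma}\label{lem:suitor}
Let $S$ be stable in $G$. Then $S=\mu(G)$ if and only if the suitor graph of $S$ in $G$ is acyclic.
\end{lemma}

The graph depends on $G$ only through the sets $C_F(A-b)$ for $b\in S$. We may thus add or delete contracts freely, provided that $S$ stays stable and these sets do not change.

\section{Worker-optimal Stable Outcomes}\label{sec:main}

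Let $r=\min\{|C_W(X)|,|C_F(X)|\}\le|E|$, which can be found with one query per agent. By (L), every stable set has at most $r$ contracts. We assume $r\ge1$, since otherwise the answer is the empty set.

\begin{theorem}\label{thm:main}
For every market satisfying (S), (L) and (M), Algorithm~\ref{alg:main} returns $\mu(X)$. It is deterministic, makes
\[
O\bigl(|E|\,r\log K\,(r+\log K)\bigr)
\]
queries, and otherwise runs in time polynomial in $|E|$ and $\log K$.
\end{theorem}

For example, with $n$ firms and $n$ workers who want one job each, and one job for each pair, the bound is $O(n^3\log K\,(n+\log K))$. Exchanging the two sides and reversing the order of salaries gives the firm-optimal stable set. Since the output is exact, it keeps the known incentive properties of deferred acceptance~\cite{HM}.

The lemmas of this section are proved in Appendix~\ref{app:main}.

\subsection{Coarse Grids Can Mislead}\label{sec:example}

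It is tempting to solve the market on a coarse grid of salaries and then search near the result. Consider one firm with one vacancy, and two workers who accept every salary. Write $(i,k)$ for hiring worker $i$ at salary $k$, and let the firm's order be
\[
(1,1)\succ(2,1)\succ(1,2)\succ\dots\succ(1,K)\succ(2,2)\succ\dots\succ(2,K).
\]
Deferred acceptance on $X$ makes $2K-1$ rejections and returns $\{(1,1)\}$. If the single contract $(2,1)$ is removed, it returns $\{(1,K)\}$.

So a run on an almost complete grid can say nothing about the correct salary. It does say something else: the missing contract lies next to the last offer of worker~2. We show that a clue of this kind is always present.

\subsection{Our Algorithm}

Write $S^*=\mu(X)$. The \emph{basis} $B$ consists of $S^*$ and the suitors of its contracts in $X$, so $|B|\le2r$. The algorithm does not know $B$, which appears only in the analysis.

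\begin{lemma}\label{lem:basis}
If $B\subseteq G\subseteq X$, then $\mu(G)=S^*$.
\end{lemma}

This is our counterpart of the fact that only the two best proposers matter~\cite{SDT}. Next we describe where to look for $B$ after a wrong answer.

\begin{definition}[Window]
Let $G\subseteq X$ and $S=\mu(G)$. The \emph{window} $V(G)$ is the set of all $x\in D(S)\setminus G$ such that at most one contract of $D(S)\cap G$ has the same job as $x$ and a lower salary.
\end{definition}

\begin{lemma}\label{lem:window}
If $\mu(G)\neq S^*$, then $V(G)\cap B\neq\emptyset$.
\end{lemma}

The reason is that a desired contract outside $G\cup V(G)$ has two cheaper rivals for the same job. Adding it changes neither the firms' choice nor any suitor. The same observation lets us recognize the correct answer.

\begin{lemma}\label{lem:test}
Let $C_W(S)=S$. Let $G_S$ contain, for each job, the two contracts of $D(S)$ with the lowest salaries, or all of them if there are fewer than two. Then $S=S^*$ if and only if $\mu(G_S)=S$.
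\end{lemma}

The algorithm keeps a weight $\omega(x)$ for every contract. It runs deferred acceptance on a grid made of quantiles of these weights, and then doubles the weights in the window. No salary is ever discarded.

\begin{algorithm2e}[ht]
\caption{Find the worker-optimal stable set}\label{alg:main}
Set $\omega(x)=1$ for all $x\in X$\;
\While{True}{
  \For{each job $e$}{
    Let $\Omega_e=\sum_{k=1}^K\omega(e,k)$\;
    For $j=1,\dots,8r$, let $k_{e,j}$ be the least $k$ with $\sum_{k'\le k}\omega(e,k')\ge j\,\Omega_e/(8r)$\;
  }
  Let $G=\{(e,k_{e,j}): e\in E,\ 1\le j\le 8r\}$ and compute $S=\mu(G)$\;
  For each job, find the lowest salary in $D(S)$ by binary search\;
  \lIf{$\mu(G_S)=S$}{\Return $S$}
  Double $\omega(x)$ for every $x\in V(G)$\;
}
\end{algorithm2e}

\subsubsection{Correctness of Algorithm~\ref{alg:main}}

The binary searches are valid by Lemma~\ref{lem:basic}(b). By Lemma~\ref{lem:test}, the algorithm stops exactly when $S=S^*$. It remains to bound the number of iterations in which it does not stop.

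Fix such an iteration and a job $e$. Call a maximal interval of salaries that contains no grid point $k_{e,j}$ a \emph{gap}. By the choice of the quantiles, each gap has weight at most $\Omega_e/(8r)$.

Let $a$ be the lowest salary of $e$ in $D(S)$, and let $c$ be the second lowest distinct grid point that is at least $a$. Set either to $K+1$ if it does not exist. By Lemma~\ref{lem:basic}(b), the part of $V(G)$ with job $e$ consists of the salaries in $[a,c)$ that are not grid points. This interval contains at most one grid point, so it meets at most two gaps. The iteration therefore multiplies $\Omega_e$ by at most $1+1/(4r)$.

After $T$ such iterations, every weight is at most $K\exp(T/(4r))$. On the other hand, Lemma~\ref{lem:window} shows that each of them doubles the weight of some contract in $B$. Since $|B|\le 2r$,
\[
2^T\le\prod_{x\in B}\omega(x)\le K^{2r}\exp(T/2).
\]
Hence $T\le 2r\ln K/(\ln2-\tfrac12)\le 11r\ln K$.

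\subsubsection{Complexity of Algorithm~\ref{alg:main}}

Each iteration runs deferred acceptance on at most $8r|E|$ contracts, and again on at most $2|E|$ contracts. By Lemma~\ref{lem:da}, this takes $O(r|E|)$ queries. The binary searches take $O(|E|\log K)$ queries, and they determine both $G_S$ and $V(G)$. Multiplying by the $O(r\log K)$ iterations gives the stated number of queries.

The weights are stored implicitly. For each job, an iteration doubles the weights on at most two intervals. After $T$ iterations, $\omega(e,\cdot)$ is thus a step function with at most $4T+1$ steps, whose values are integers of at most $T+1$ bits. Its quantiles can be computed in time polynomial in $r$, $T$ and $\log K$. This proves Theorem~\ref{thm:main}.

\section{Markets with Continuous Prices}\label{sec:rent}

There are $n$ tenants and $n$ rooms. Tenant $i$ has utility $u_{ij}(p)$ for room $j$ at price $p\in\mathbb R$. We are given positive integers $L$ and $U$ such that
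\begin{equation}\label{eq:slopes}
|u_{ij}(0)|\le U
\quad\text{and}\quad
\frac{q-p}{L}\le u_{ij}(p)-u_{ij}(q)\le L(q-p)\quad\text{for all }p<q.
\end{equation}
An oracle compares a value $u_{ij}(p)$, for rational $p$, with another such value or with a rational number.

\begin{definition}[Envy-free solution]
A bijection $\pi$ from tenants to rooms and a price vector $p$ are \emph{$\eta$-envy-free} if $u_{i\pi(i)}(p_{\pi(i)})\ge u_{ij}(p_j)-\eta$ for all $i$ and $j$. They are \emph{envy-free} if this holds with $\eta=0$.
\end{definition}

We also consider auctions with $n$ buyers and goods in total. Each buyer wants at most one good, has utilities satisfying \eqref{eq:slopes}, and has utility $0$ for buying nothing. Nonnegative prices are \emph{Walrasian} if some assignment gives each buyer a best option and leaves only goods of price zero unsold. A coordinatewise minimum Walrasian price vector exists~\cite{DG}.

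\begin{theorem}\label{thm:rent}
Let $Q$ be a rational total rent and let $0<\varepsilon<1$.
\begin{enumerate}
\item[(a)] An $\varepsilon$-envy-free solution whose prices sum to $Q$ can be found in time polynomial in $n$, $\log(LU/\varepsilon)$ and the length of $Q$.
\item[(b)] The minimum Walrasian prices of an auction can be found within $\varepsilon$ in each coordinate, in time polynomial in $n$ and $\log(LU/\varepsilon)$.
\item[(c)] If the utilities are continuous, strictly decreasing and piecewise linear with explicit rational data, then an envy-free solution whose prices sum to $Q$ can be found in polynomial time.
\end{enumerate}
\end{theorem}

We apply Theorem~\ref{thm:main} to an exponentially fine grid. Let $P=2LU+L^2+1$, let $1/\delta$ be a positive integer, and let $t\in[-P,0]$ be a multiple of $\delta$. The market $M(t,\delta)$ has tenants as workers and rooms as firms. Its contracts are the triples $(i,j,q)$ with $q\in\delta\mathbb Z\cap[t,P]$, where a lower price plays the role of a higher salary.

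From any nonempty set, a tenant chooses one contract of highest utility and a room chooses one of highest price. Ties are broken by index. Assumptions (S), (L) and (M) hold. Every stable set is a perfect matching, since an unmatched tenant and an unmatched room would block it. Let $(\pi,p)$ be the tenant-optimal stable outcome, and put $v_i=u_{i\pi(i)}(p_{\pi(i)})$.

\begin{lemma}\label{lem:envy}
All prices $p_j$ lie in $[t,P-1]$, and $u_{ij}(p_j+\delta)\le v_i$ for all $i$ and $j$. In particular, $(\pi,p)$ is $L\delta$-envy-free. If $t=-P$, then all prices are at most $0$.
\end{lemma}

The suitor graph also shows that these prices are nearly minimal. Let $\Lambda=(6L^2)^n$.

\begin{lemma}\label{lem:minimal}
Let $\eta\ge L\delta$, and let $(\pi',p')$ be $\eta$-envy-free with $p'_j\ge t-\eta$ for all $j$. Then $p_j\le p'_j+\Lambda\eta$ for all $j$.
\end{lemma}

The factor $\Lambda$ is exponential in $n$. This is harmless, because our running time depends only on $\log(1/\delta)$. The proofs are in Appendix~\ref{app:rent}.

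\section{Markets without the Law of Aggregate Demand}\label{sec:lower}

Substitutability and the consistency property \eqref{eq:irc} are enough for a worker-optimal stable set to exist. They are not enough for finding it quickly.

\begin{theorem}\label{thm:lower}
Suppose that (L) is replaced by its consequence \eqref{eq:irc}. Then any randomized algorithm that finds the worker-optimal stable set with probability at least $2/3$ needs $\Omega(K)$ queries in the worst case, even with two workers and one firm.
\end{theorem}

The proof is in Appendix~\ref{app:lower}.

\section{Conclusion}

The outcome of deferred acceptance is determined by the accepted contracts and their suitors. We used this fact to compute optimal stable outcomes in time polynomial in the length of the salaries, with no assumption on the functional form of utilities. The same algorithm gives Walrasian prices and envy-free rents to exponential precision.

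Two questions remain. Our bounds for continuous prices depend on the precision, and we do not know whether they can be made strongly polynomial. Our running time is also polynomial in the number of signed contracts, so it does not cover markets in which large quantities are written in binary.

\clearpage
\appendix
\section*{APPENDIX}

\section{Omitted Proofs in Section~\ref{sec:pre}}\label{app:pre}

\subsection{Proof of Lemma~\ref{lem:basic}}

\begin{proof}
(a) Let $A=D(S)\cap G$, so $S\subseteq A$. Suppose that $S$ is stable in $G$. The firms reject each $x\in A\setminus S$ from $S+x$, and hence from $A$ by (S). Thus $C_F(A)\subseteq S$, and \eqref{eq:irc} gives $C_F(A)=C_F(S)=S$. Conversely, if $C_F(A)=S$, then \eqref{eq:irc} gives $C_F(S)=S$ and $C_F(S+x)=S$ for every $x\in A$. So $S$ is stable in $G$.

(b) Let $x\in D(S)$, and let $x'$ have the same job and a higher salary. Suppose that $x'\notin D(S)$. The workers reject $x'$ from $S+x+x'$ by (S), so \eqref{eq:irc} gives $C_W(S+x+x')=C_W(S+x)$, which contains $x$. But $x$ is rejected whenever $x'$ is available, a contradiction.

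(c) Let $x\in D(S')$. By \eqref{eq:pi}, $x\in C_W((S\cup S')+x)$, so $x\in D(S)$ by (S). If $x\in S$, the same relation reads $x\in C_W(S\cup S')=S'$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:da}}

\begin{proof}
By (S), an offer stays in $O$ until it is added to $R$, so $O\cup R$ only grows. A contract added to $R$ was rejected by the firms from $O$. By (S), they reject it from $O\cup R$ at all later times. At termination we thus have $C_F(O\cup R)\subseteq O$, and \eqref{eq:irc} gives $C_F(O\cup R)=C_F(O)=O$.

By \eqref{eq:irc}, $C_W(O)=O$ and $C_W(O+x)=O$ for every $x\in G\setminus R$. Hence $O\subseteq D(O)\cap G\subseteq O\cup R$. So $C_F(D(O)\cap G)=O$, and $O$ is stable in $G$ by Lemma~\ref{lem:basic}(a).

Let $S$ be stable in $G$. We show by induction that $R$ never meets $S$. If $S\subseteq G\setminus R$, then (S) gives $O\subseteq D(S)\cap G$. The firms choose each contract of $O\cap S$ from $D(S)\cap G$, and hence from $O$. So the next contract added to $R$ is not in $S$. At termination, $O\subseteq O\cup S\subseteq G\setminus R$ gives $C_W(O\cup S)=O$. Thus $O$ is worker-optimal. Uniqueness is immediate from the definition.

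Initially we query each agent once. A rejection changes the choice of one worker, who makes at most one new offer by (S) and (L). The rejecting firm's choice is unaffected by the removal, by \eqref{eq:irc}. So each of the at most $|G|$ rejections costs $O(1)$ queries.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:suitor}}

\begin{proof}
Let $A=D(S)\cap G$, so that $C_F(A)=S$.

\emph{A cycle implies $S\ne\mu(G)$.} Let $Y\subseteq S$ be the vertex set of a cycle. Put $Z=\{z_b:b\in Y\}$ and $S'=(S\setminus Y)\cup Z$. The map $\parent$ permutes $Y$, and $z_b$ determines $\parent(b)$. Hence $|Z|=|Y|$ and $|S'|=|S|$.

The workers reject each contract of $Y$ from $S+z$ for some $z\in Z$. By (S), $C_W(S\cup Z)\subseteq S'$. By (L), this choice has at least $|S|$ elements. Therefore
\[
C_W(S\cup S')=S',
\]
and $C_W(S')=S'$ by \eqref{eq:irc}.

The firms choose each contract of $S\setminus Y$ from $A$, and they choose $z_b$ from $A-b$. By (S), $S'\subseteq C_F(A\setminus Y)$. By (L), this choice has at most $|S|$ elements, so $C_F(A\setminus Y)=S'$. Lemma~\ref{lem:basic}(c) gives
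\[
S'\subseteq D(S')\cap G\subseteq A\setminus Y.
\]
By \eqref{eq:irc} and Lemma~\ref{lem:basic}(a), $S'$ is stable in $G$. Since $C_W(S\cup S')=S'\ne S$, the set $S$ is not worker-optimal.

\emph{$S\ne\mu(G)$ implies a cycle.} Put $S'=\mu(G)$, $Y=S\setminus S'$ and $A'=D(S')\cap G$. Then $C_W(S\cup S')=S'$, and $A'\subseteq A\setminus Y$ by Lemma~\ref{lem:basic}(c). Applying (L) to each side gives
\[
|S|=|C_W(S)|\le|S'|=|C_F(A')|\le|C_F(A)|=|S|.
\]
So $|S'|=|S|$, and $Y$ is nonempty.

Take $b\in Y$. Since $A'\subseteq A-b$, (L) gives $|C_F(A-b)|\ge|S|$. Hence $b$ has a suitor $z$. We claim that $C_W(S'+z)=S'$. This is clear if $z\in S'$. Otherwise $S'+z\subseteq A-b$, so $z\in C_F(S'+z)$ by (S). As $S'$ is stable in $G$, the workers reject $z$ from $S'+z$, and the claim follows from \eqref{eq:irc}.

By \eqref{eq:pi}, we now have $C_W((S\cup S')+z)=S'$. By (L), $|C_W(S+z)|\le|S|$, so the workers reject some contract from $S+z$. This contract is not $z$, since $z\in D(S)$, so it is $\parent(b)$. By (S), it is also rejected from $(S\cup S')+z$, and hence lies outside $S'$. Thus $\parent$ maps the nonempty finite set $Y$ into itself, and the graph has a cycle.
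\end{proof}

\section{Omitted Proofs in Section~\ref{sec:main}}\label{app:main}

\subsection{Proof of Lemma~\ref{lem:basis}}

\begin{proof}
The set $S^*$ is stable in $G$, since $S^*\subseteq G\subseteq X$. Also $B\subseteq D(S^*)\cap G$. For each $b\in S^*$ we therefore have
\[
C_F(D(S^*)-b)\subseteq B-b\subseteq (D(S^*)\cap G)-b\subseteq D(S^*)-b.
\]
By \eqref{eq:irc}, the firms make the same choice from the last two sets. So $S^*$ has the same suitor graph in $G$ as in $X$. Lemma~\ref{lem:suitor}, applied in $X$ and then in $G$, gives $\mu(G)=S^*$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:window}}

\begin{proof}
Suppose that $V(G)\cap B=\emptyset$. Put $S=\mu(G)$ and $H=G\cup B$, and let $A=D(S)\cap G$ and $A^+=D(S)\cap H$.

Every $x\in A^+\setminus A$ lies in $B$ and in $D(S)\setminus G$, but not in $V(G)$. So $A$ contains two contracts with the same job as $x$ and lower salaries. At least one of them remains after any single contract is deleted. By (M) and (S), the firms reject $x$ from $A^+$, and from $A^+-b$ for every $b\in S$. Now \eqref{eq:irc} gives
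\[
C_F(A^+)=C_F(A)=S
\quad\text{and}\quad
C_F(A^+-b)=C_F(A-b)\quad\text{for all }b\in S.
\]
Thus $S$ is stable in $H$, and it has the same suitor graph in $H$ as in $G$. By Lemma~\ref{lem:suitor}, $\mu(H)=S$. By Lemma~\ref{lem:basis}, $\mu(H)=S^*$. Hence $\mu(G)=S^*$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:test}}

\begin{proof}
Suppose that $S=S^*$. The firms choose each $x\in B$ from $D(S)$, or from $D(S)-b$ for some $b$. By (M) and (S), at most one contract of $D(S)$ has the same job as $x$ and a lower salary. So $B\subseteq G_S$, and Lemma~\ref{lem:basis} gives $\mu(G_S)=S$.

Conversely, suppose that $\mu(G_S)=S$. For every $x\in D(S)\setminus G_S$, the set $G_S\subseteq D(S)$ has two contracts with the same job and lower salaries. So $V(G_S)=\emptyset$, and Lemma~\ref{lem:window} gives $S=S^*$.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:rent}}\label{app:rent}

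We identify each contract of the tenant-optimal stable set $S$ with its room. Suppose that $p_j>t$. The tenant of room $j$ desires the same room at price $p_j-\delta$, so $j$ has a suitor of price at least $p_j-\delta$. The suitor is a desired contract, so its tenant $i$ satisfies
\begin{equation}\label{eq:parent}
u_{ij}(p_j-\delta)\ge v_i
\quad\text{and}\quad
\parent(j)=\pi(i).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:envy}}

\begin{proof}
If all prices exceeded $t$, every room would have a room as its parent. This would give a cycle, contrary to Lemma~\ref{lem:suitor}. So some room $h$ has price $t$. This room prefers any contract of price $t+\delta$, so stability gives, for every tenant $i$,
\[
v_i\ge u_{ih}(t+\delta)\ge u_{ih}(1)\ge-U-L.
\]
If $j=\pi(i)$ and $p_j>0$, then $v_i\le U-p_j/L$. Hence $p_j\le2LU+L^2=P-1$.

It follows that $p_j+\delta$ is an available price for every room $j$. Stability gives $u_{ij}(p_j+\delta)\le v_i$ for all $i$ and $j$, and \eqref{eq:slopes} gives $u_{ij}(p_j)\le v_i+L\delta$.

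If $t=-P$, then $t+\delta\le-2LU$. So $v_i\ge u_{ih}(t+\delta)\ge U\ge u_{i\pi(i)}(0)$, and $p_{\pi(i)}\le0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:minimal}}

\begin{proof}
Let $d_j=p_j-p'_j$ and $\theta_k=(6L^2)^k\eta$. Suppose that some $d_j$ exceeds $\theta_n=\Lambda\eta$. Then one of the $n$ intervals $(\theta_k,\theta_{k+1}]$, for $0\le k<n$, contains none of the numbers $d_1,\dots,d_n$. Write $\theta=\theta_k$ for this interval, and note that $\theta\ge\eta\ge\delta$. The set $J=\{j:d_j>6L^2\theta\}$ is nonempty, and $d_j\le\theta$ for all $j\notin J$.

For every tenant $i$ and every room $j\notin J$, Lemma~\ref{lem:envy} gives
\begin{equation}\label{eq:outside}
u_{ij}(p'_j)\le u_{ij}(p_j+\delta)+L(\theta+\delta)\le v_i+2L\theta.
\end{equation}
Call tenant $i$ \emph{keen} if $u_{ij}(p_j-\delta)\ge v_i$ for some $j\in J$. For such $i$ and $j$,
\[
u_{ij}(p'_j)\ge v_i+(6L^2\theta-\delta)/L\ge v_i+5L\theta.
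\]
Since $(\pi',p')$ is $\eta$-envy-free, it gives $i$ utility at least $v_i+4L\theta$. By \eqref{eq:outside}, $\pi'(i)\in J$. So there are at most $|J|$ keen tenants. The $|J|$ tenants whom $\pi$ assigns to $J$ are all keen, so they are the only keen tenants.

Each $j\in J$ has $p_j>p'_j+\eta\ge t$. By \eqref{eq:parent}, the tenant of its suitor is keen, and hence $\parent(j)\in J$. The suitor graph thus has a cycle, contrary to Lemma~\ref{lem:suitor}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rent}}

\begin{proof}
Write $p^{t,\delta}$ for the tenant-optimal prices in $M(t,\delta)$. By Theorem~\ref{thm:main}, they can be computed in time polynomial in $n$ and $\log(P/\delta)$. Take $\delta=1/\lceil3\Lambda L^2/\varepsilon\rceil$, so that $\log(P/\delta)$ is polynomial in $n$ and $\log(LU/\varepsilon)$.

(a) Replacing $u_{ij}(p)$ by $u_{ij}(p+Q/n)$ and $U$ by $U+\lceil L|Q|\rceil$, we may assume that $Q=0$. By Lemma~\ref{lem:envy}, the sum of the prices is at most $0$ for $t=-P$ and at least $0$ for $t=0$. Bisection on $t$ preserves these two inequalities at the endpoints. In $O(\log(P/\delta))$ steps it finds $t$ with
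\[
\sum_jp_j^{t,\delta}\le0\le\sum_jp_j^{t+\delta,\delta}.
\]
Apply Lemma~\ref{lem:minimal} in $M(t+\delta,\delta)$, with $p'=p^{t,\delta}$ and $\eta=L\delta$. It gives $p_j^{t+\delta,\delta}\le p_j^{t,\delta}+\Lambda L\delta$ for all $j$. So the mean of $p^{t,\delta}$ lies in $[-\Lambda L\delta,0]$. Subtract this mean from every price. The new prices sum to $0$, and the envy is at most $L\delta+2\Lambda L^2\delta\le\varepsilon$.

(b) We first work with tenants and rooms. Let $\delta'\to0$ along a sequence on which the assignment in $M(0,\delta')$ is constant and $p^{0,\delta'}$ converges to some $p^\circ$. Such a sequence exists because the prices lie in $[0,P]$. By Lemma~\ref{lem:envy}, $p^\circ$ is nonnegative and envy-free. If $p'$ is any nonnegative envy-free price vector, Lemma~\ref{lem:minimal} gives $p^{0,\delta'}_j\le p'_j+\Lambda L\delta'$. So $p^\circ$ is the least such vector.

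Now apply Lemma~\ref{lem:minimal} twice with $\eta=L\delta$. In $M(0,\delta)$, compare with $p^\circ$. In $M(0,\delta')$ for $\delta'\le\delta$, compare with $p^{0,\delta}$ and let $\delta'\to0$. Together these give $|p^{0,\delta}_j-p^\circ_j|\le\Lambda L\delta\le\varepsilon$ for all $j$.

Given an auction, regard buyers as tenants and goods as rooms. Add one dummy room per buyer and one dummy tenant per good. Every pair involving a dummy has utility $-p$ at price $p$. Any Walrasian equilibrium extends to an envy-free solution: price the dummy rooms at $0$, give them to the buyers who buy nothing, and give all remaining rooms to the dummy tenants.

Hence $p^\circ$ is zero on the dummy rooms, and on the goods it is at most every Walrasian price vector. At $p^\circ$, the dummy tenants occupy only rooms of price zero, and each buyer has a best option among the goods and buying nothing. So the restriction of $p^\circ$ to the goods is itself Walrasian, and it is the minimum.

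(c) Here \eqref{eq:slopes} holds with $L$ and $U$ of polynomial length, and the oracle can be implemented in polynomial time. Let $(\pi,p)$ be the solution given by (a). For each room $j$, list the breakpoints of all the functions $u_{ij}$. Let $I_j$ be a closed, possibly unbounded, interval between consecutive breakpoints that contains $p_j$. All the $u_{ij}$ are affine on $I_j$, so the following is a linear program in $q$ and $\eta$:
\begin{align*}
\text{minimize }\ &\eta\\
\text{subject to }\ &\eta\ge0,\qquad \textstyle\sum_jq_j=Q,\qquad q_j\in I_j\quad\text{for all }j,\\
&u_{i\pi(i)}(q_{\pi(i)})\ge u_{ij}(q_j)-\eta\quad\text{for all }i,j.
\end{align*}
Its optimum lies in $[0,\varepsilon]$. Its coefficients come from the input and do not involve $\varepsilon$. By Cramer's rule, there is a polynomial bound $N$ in the input length, valid for all choices of $\pi$ and the $I_j$, such that the optimum is either $0$ or at least $2^{-N}$. Take $\varepsilon=2^{-N-1}$. Then the optimum is $0$, and solving the program gives an exact envy-free solution.
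\end{proof}

\section{Omitted Proofs in Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Workers $1$ and $2$ each have one job with the firm, and each chooses the highest salary available. Fix a hidden $k^*\in\{2,\dots,K\}$. Given a nonempty set $A$, let $k_i$ be the lowest salary of worker $i$ in $A$, or $\infty$ if there is none. The firm chooses
\[
C(A)=
\begin{cases}
\{(1,k^*),(2,k^*)\}&\text{if }k_1=k_2=k^*,\\
\{(1,k_1)\}&\text{if }k_1<k_2,\\
\{(2,k_2)\}&\text{otherwise.}
\end{cases}
\]
Assumption (M) is clear. Deleting contracts can only raise $k_1$ and $k_2$, so a chosen contract that is not deleted remains chosen. This is (S). If only rejected contracts are deleted, the same case of the definition applies with the same chosen salaries. This is \eqref{eq:irc}.

The set $S^*=\{(1,k^*),(2,k^*)\}$ is stable, since the firm rejects every higher salary in its presence. It is the only set of two contracts that the firm keeps. The empty set is not stable, and a set $\{(i,k)\}$ with $k>1$ is blocked by the other worker at salary $1$. So any other stable set hires one worker at salary $1$, and $S^*$ is worker-optimal.

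Choose $k^*$ uniformly at random. Unless $k_1=k_2=k^*$, the firm's answer to a query is the cheapest contract, with ties going to worker $2$. Each query therefore tests at most one value of $k^*$. An algorithm with $q$ queries outputs $S^*$ with probability at most $(q+1)/(K-1)$, and the theorem follows.
\end{proof}

\end{document}
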